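\documentclass[10pt]{amsart}
\usepackage{amssymb,tikz-cd,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bN}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\N}{\mathbf N}
\newcommand{\sset}{\mathit{s}\mathcal S\mathit{et}}
\newcommand{\cg}{c^{\mathrm g}}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title[Generating trivial cofibrations]{Generating trivial cofibrations for models of $(\infty,n)$-categories}
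\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Joyal model structure is cofibrantly generated, but it has been an open problem to write down a set of generating trivial cofibrations. We construct one, whose members are indexed by a dimension and a function $\bN\to\bN$. We also determine how small such a set can be. Maps between finite simplicial sets never suffice, and the least number of maps between countable simplicial sets that suffice is the dominating number $\dd$, an uncountable cardinal. The same count holds for complete Segal spaces, marked and scaled simplicial sets, $n$-complicial sets, $n$-quasi-categories and $\Theta_n$-spaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Much of the convenience of simplicial homotopy theory comes from the fact that Kan fibrations are recognized by filling horns. The horn inclusions form a countable list of maps between finite simplicial sets, and they generate all trivial cofibrations of the Kan--Quillen model structure. This paper determines what takes their place when spaces are replaced by $(\infty,n)$-categories for $n\ge1$.

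The homotopy theory of $(\infty,1)$-categories is presented by Joyal's model structure for quasi-categories \cite{Joy08}, by Rezk's for complete Segal spaces \cite{Rez01}, and by Lurie's on marked simplicial sets \cite{HTT}. In higher dimensions there are Lurie's scaled simplicial sets \cite{Lur09}, Verity's saturated complicial sets \cite{Ver08,OR20}, Rezk's $\Theta_n$-spaces \cite{Rez10} and Ara's $n$-quasi-categories \cite{Ara14}. Each of these model structures has \emph{some} set of generating trivial cofibrations. However, that set comes from a cardinality argument, and consists of all trivial cofibrations below a certain size.

Explicit lifting conditions are known for fibrations whose codomain is fibrant, for instance by work of Joyal \cite{Joy08} on quasi-categories, of Verity \cite{Ver08} on complicial sets, and of Maehara \cite{Mae20} on $2$-quasi-categories. The problem of finding such conditions over an arbitrary base, that is, of finding explicit generators, is as old as the Joyal model structure. The closest earlier result that we know is due to Campbell \cite{Cam20}. He refuted the obvious candidate, which consists of the inner horn inclusions and the inclusion of a vertex into the nerve of the free isomorphism. His counterexample is a map between finite simplicial sets, so it leaves open whether a longer list of such maps would work.

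We solve the problem as follows. Fix $r\ge0$ and a strictly increasing function $f\colon\bN\to\bN$ with $f(0)>0$. Starting from $\partial\Delta[r]\subseteq\Delta[r]$, we attach at step $m$ finitely many suspensions of subdivided discs, whose length and number of subdivisions are prescribed by $f(m)$. The union is an inclusion $j_{r,f}$ of countable simplicial sets. The following is established as Theorem~\ref{generators}.

\begin{thmalph}
The maps $j_{r,f}$ generate the trivial cofibrations of the Joyal model structure. It is enough to let $f$ range over a dominating set of functions.
\end{thmalph}

Here, a set of functions $\bN\to\bN$ is \emph{dominating} if every function is bounded above by one of its members. The least cardinality of such a set is the \emph{dominating number} $\dd$, and it satisfies $\aleph_1\le\dd\le2^{\aleph_0}$. Our second result, which follows from Theorem~\ref{main}, says that this cardinal depends neither on our construction nor on the choice among the models above.

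\begin{thmalph}
In each of the model structures for $(\infty,n)$-categories mentioned above, the least cardinality of a set of generating trivial cofibrations between countable objects is $\dd$. None of them has a set of generating trivial cofibrations between finite objects, and in none of them are the fibrations closed under sequential colimits.
\end{thmalph}

In particular, the usual axioms of set theory do not decide whether $\aleph_1$ countable generators suffice for the Joyal model structure, nor whether fewer than $2^{\aleph_0}$ do.

Our passage between models draws on, and our use of suspensions resembles, the work of Moser--Ozornova--Rovelli on the model independence of nerves \cite{MOR22}. They recognize equivalences one hom at a time, using a suspension to turn maps of spheres into tests for higher categories. They also show that the nerves of strict $2$-categories agree across models, so that arguments phrased in terms of nerves can be moved from one model to another. For Theorem~A we use suspensions of arbitrary length, which make the hom-wise test valid without any fibrancy assumption. For the lower bound in Theorem~B we find an obstruction that only refers to nerves of gaunt categories, and that is therefore available in all of the models at once.

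Several other ideas are borrowed. The passage from a solution set to a generating set is due to Smith, see \cite{Bek00}. The description of weak homotopy equivalences by lifts up to subdivision comes from Dugger--Isaksen \cite{DI04}, see also Bourke \cite{Bou20}. Generators indexed by sequences of integers have a precedent in the universal acyclic space of Berrick--Casacuberta \cite{BC99}. We give a geometric description of the generators only for the Joyal model structure. In the other models they are obtained from an enumeration.

\section{Organization of the paper}

\subsection{Framework}

We use quasi-categories as in \cite{Joy08,HTT}, and call the weak equivalences of the Joyal model structure \emph{categorical equivalences}. The following conventions are in force throughout.

\begin{itemize}[leftmargin=*]
\item A set $\cJ$ of trivial cofibrations is \emph{generating} if every map with the right lifting property against $\cJ$ is a fibration. A \emph{morphism} $u\to v$ between two maps is a commutative square with left side $u$ and right side $v$.
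\item We write $c$ for the left adjoint of the nerve $\N$ of categories. A category is \emph{gaunt} if all of its isomorphisms are identities. Gaunt categories are reflective among categories, and they are closed under filtered colimits and under passing to subcategories. We write $\cg X$ for the gaunt reflection of $cX$.
\item A \emph{rate} is a strictly increasing function $f\colon\bN\to\bN$ with $f(0)>0$, so that $f(m)>m$ for all $m$. Functions are compared pointwise. Every function is bounded by a rate, so there is a dominating set of rates of cardinality $\dd$. One gets the same cardinal $\dd$ from eventual domination. Each of $\aleph_1=\dd<2^{\aleph_0}$ and $\aleph_1<\dd=2^{\aleph_0}$ is consistent with ZFC, see \cite[\S2, \S11]{Bla10}.
\end{itemize}

\subsection{Models of \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories}\label{models}

Fix $1\le n<\infty$. The model categories that we treat are:
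\begin{enumerate}[label=(\alph*),leftmargin=*]
\item simplicial sets, with the Joyal model structure \cite[Thm~6.12]{Joy08};
\item marked simplicial sets \cite[Prop.~3.1.3.7]{HTT};
\item scaled simplicial sets \cite[Thm~4.2.7]{Lur09};
\item stratified simplicial sets, with the model structure for saturated $n$-complicial sets \cite[Thm~1.25]{OR20};
\item $\Theta_n$-sets, with the model structure for $n$-quasi-categories \cite[\S5.17]{Ara14};
\item $\Theta_n$-spaces, with the injective model structure for complete Segal $\Theta_n$-spaces \cite{Rez10}. For $n=1$ this is the model structure for complete Segal spaces \cite{Rez01}.
\end{enumerate}
An object is \emph{finite}, respectively \emph{countable}, if it has finitely, respectively countably, many non-degenerate cells. Each of these categories is locally finitely presentable, and the finitely presentable objects are the finite ones. Up to isomorphism there are only countably many maps between finite objects. Each of the model structures is combinatorial and cartesian, all of its objects are cofibrant, and its cofibrations are generated by maps between finite objects.

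\subsection{The number of generators}

Since $\dd$ is uncountable, the following statement implies Theorem~B.

\begin{thm}\label{main}
Let $\cM$ be one of the model categories of Section~\ref{models}.
\begin{enumerate}[leftmargin=*]
\item There is a generating set of at most $\dd$ trivial cofibrations between countable objects.
\item In any generating set of trivial cofibrations, the codomains that are not finite have at least $\dd$ cells in total.
\item There is a sequence of fibrations between finite objects whose colimit is not a fibration.
\end{enumerate}
\end{thm}

\begin{proof}[Outline of the proof]
The argument is distributed as follows.
\begin{itemize}[leftmargin=*]
\item In Section~\ref{secgen} we construct the maps $j_{r,f}$ and prove Theorem~A. This gives (1) for the Joyal model structure.
\item In Section~\ref{secobs} we associate to each rate $f$ a map of simplicial sets which is not a fibration. We show in Proposition~\ref{growth} that a trivial cofibration can only detect this if it grows at least as fast as $f$.
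\item In Section~\ref{seclower} we move this estimate to all models along their nerves, and deduce (2) and (3).
\item In Section~\ref{secupper} we prove (1) for all models.\qedhere
\end{itemize}
\end{proof}

\section{Generators in the Joyal model structure}\label{secgen}

In this section we characterize categorical equivalences between arbitrary simplicial sets by the solvability of finite problems. The generators are then obtained by solving these problems freely.

\subsection{The suspensions}

Let $I[k]\subseteq\Delta[k]$ be the spine. A \emph{path} of length $k$ in $X$ is a map $I[k]\to X$. For $k\ge m$, precomposition with the map $I[k]\to I[m]$ given by $t\mapsto\min(t,m)$ \emph{pads} a path with degenerate edges at its end.

\begin{const}
For $k\ge1$, the \emph{suspension of length $k$} of a simplicial set $Z$ is the pushout
\[
\begin{tikzcd}
Z\times\{0,k\}\ar[r]\ar[d]&Z\times I[k]\ar[d]\\
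\{0,k\}\ar[r]&S_kZ.
\end{tikzcd}
\]
The functor $S_k\colon\sset\to\sset_{*,*}$ to bipointed simplicial sets preserves monomorphisms and finite objects. Its right adjoint sends $(X,a,b)$ to the fiber $P_kX(a,b)$ of $X^{I[k]}\to X\times X$ over $(a,b)$. We let $PX(a,b)$ be the colimit of the $P_kX(a,b)$ along padding.
\end{const}

The next statement is the fundamental theorem of $(\infty,1)$-categories, in a form that needs no fibrant replacement. It is proved in Appendix~\ref{apppaths}.

\begin{prop}\label{fundamental}
A map of simplicial sets $w\colon X\to Y$ is a categorical equivalence if and only if $cw$ is essentially surjective and $PX(a,b)\to PY(wa,wb)$ is a weak homotopy equivalence for all vertices $a,b$ of $X$.
\end{prop}

\begin{rmk}\label{components}
Two paths lie in the same component of $PX(a,b)$ if and only if they have the same composite in $cX$. Indeed, an edge of $P_kX(a,b)$ is a ladder whose outer rungs are degenerate, so its two sides have the same composite. Conversely, the map $I[2]\times\Delta[1]\to\Delta[2]$ with rows $(0,1,2)$ and $(0,2,2)$ shows that each $2$-simplex $\sigma$ gives edges
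\[(\dots,d_2\sigma,d_0\sigma,\dots)\longrightarrow(\dots,d_1\sigma,\mathrm{id},\dots)\]
of $P_kX(a,b)$, where $\mathrm{id}$ stands for a degenerate edge. Taking $\sigma$ degenerate, we see that a single edge of $P_kX(a,b)$ moves a degenerate edge one place to the right. Together with padding, these moves account for all relations in $cX$.
\end{rmk}

Let $\sd$ denote barycentric subdivision. For $k\ge1$, the simplicial set $\sd^k\Delta[1]$ is a line of $2^k$ edges with alternating directions. Hence it can be mapped onto any zigzag of at most $2^{k-1}$ edges, preserving the end points.

\begin{const}
For $k\ge1$ we define a finite simplicial set $E_k$. Take two vertices $0$ and $1$, a copy $u$ of $I[k]$ from $0$ to $1$, and a copy $v$ of $I[k]$ from $1$ to $0$. Then attach two copies of $S_{2k}\sd^k\Delta[1]$ along $S_{2k}\partial\Delta[1]$. The first joins the concatenation $uv$ to the constant path at $0$, and the second joins $vu$ to the constant path at $1$.
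\end{const}

\begin{lem}\label{isos}
The vertices $0$ and $1$ are isomorphic in $cE_k$. Conversely, if $a$ and $b$ are isomorphic in $cY$, then there is a finite $Y_0\subseteq Y$ such that for all large $k$ some map $E_k\to Y_0$ sends $0$ to $a$ and $1$ to $b$.
\end{lem}

\begin{proof}
The first claim follows from Remark~\ref{components}. For the second, choose paths $u_0$ from $a$ to $b$ and $v_0$ from $b$ to $a$, of a common length $m$, whose composites are mutually inverse. By Remark~\ref{components} there are a finite $Y_0\subseteq Y$ and numbers $m'\ge 2m$ and $l$ such that the padding of $u_0v_0$ is joined to the constant path by a zigzag of at most $l$ edges in $P_{m'}Y_0(a,a)$, and likewise for $v_0u_0$.

For $k\ge m'$, let $u$ and $v$ be the paddings of $u_0$ and $v_0$ to length $k$. It takes $m(k-m)$ moves to turn $uv$ into the padding of $u_0v_0$. So $uv$ is joined to the constant path by a zigzag of at most $l+mk$ edges in $P_{2k}Y_0(a,a)$, and likewise for $vu$. This gives the required map as soon as $l+mk\le2^{k-1}$.
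\end{proof}

\subsection{The problems}

Let $\Ex$ be the right adjoint of $\sd$. Recall that $Z\to\Ex^\infty Z=\colim_k\Ex^kZ$ is a natural weak homotopy equivalence to a Kan complex \cite[\S III.4]{GJ99}. We set $T_k=S_k\circ\sd^k$. For $k\ge m$, the map $I[k]\to I[m]$ and the mate of $\Ex^m\to\Ex^k$ define a natural transformation $T_k\to T_m$. For finite $Z$ we obtain a natural bijection
\begin{equation}\label{colimformula}
\sset\bigl(Z,\Ex^\infty PX(a,b)\bigr)\cong\colim_k\sset_{*,*}\bigl(T_kZ,(X,a,b)\bigr).
\end{equation}

Let $H[q]$ be the pushout of $\partial\Delta[q]\leftarrow\partial\Delta[q]\times\Delta[1]\to\Delta[q]\times\Delta[1]$. It classifies homotopies relative to the boundary. Its two ends $i_0,i_1\colon\Delta[q]\to H[q]$ are monomorphisms whose images meet exactly in $\partial\Delta[q]$.

\begin{defn}
Let $w\colon X\to Y$ be a map of simplicial sets, and let $k\ge m\ge1$. There are two kinds of \emph{$m$-problem} for $w$, each with a notion of \emph{$k$-solution}.
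\begin{enumerate}[leftmargin=*]
\item A \emph{vertex problem} is a vertex $y$ of $Y$. A $k$-solution consists of a vertex $x$ of $X$ and a map $E_k\to Y$ that sends $0$ to $wx$ and $1$ to $y$.
\item A \emph{disc problem} is a commutative square
\[
\begin{tikzcd}
T_m\partial\Delta[q]\ar[r,"\alpha"]\ar[d]&X\ar[d,"w"]\\
T_m\Delta[q]\ar[r,"\beta"']&Y
\end{tikzcd}
\]
with $0\le q\le m$. Let $\alpha'$ and $\beta'$ be the composites of $\alpha$ and $\beta$ with $T_k\to T_m$. A $k$-solution consists of a map $\ell\colon T_k\Delta[q]\to X$ extending $\alpha'$, and a map $h\colon T_kH[q]\to Y$ with $h\circ T_ki_0=\beta'$ and $h\circ T_ki_1=w\ell$.
\end{enumerate}
\end{defn}

For each $m$, a map between finite simplicial sets has only finitely many $m$-problems.

\begin{prop}\label{criterion}
The following are equivalent for a map $w\colon X\to Y$.
\begin{enumerate}[leftmargin=*]
\item The map $w$ is a categorical equivalence.
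\item Every problem for $w$ has a $k$-solution for some $k$.
\item For every problem for $w$ there are finite $X_0\subseteq X$ and $Y_0\subseteq Y$ such that, for all large $k$, it has a $k$-solution with values in $X_0$ and $Y_0$.
\end{enumerate}
\end{prop}

\begin{proof}
For vertex problems, Lemma~\ref{isos} shows that each of (2) and (3) is equivalent to the essential surjectivity of $cw$.

For disc problems, (2) and (3) are equivalent, because a $k$-solution has finite image and can be precomposed with $T_{k'}\to T_k$ for any $k'\ge k$. By \eqref{colimformula}, they say the following. For all $a,b,q$, every morphism from $\partial\Delta[q]\to\Delta[q]$ to
\[\Ex^\infty PX(a,b)\to\Ex^\infty PY(wa,wb)\]
has a diagonal for which the upper triangle commutes and the lower triangle commutes up to a homotopy relative to $\partial\Delta[q]$. This property characterizes the weak homotopy equivalences between Kan complexes \cite[Prop.~4.1]{DI04}. We conclude by Proposition~\ref{fundamental}.
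\end{proof}

\subsection{The generators}

\begin{const}\label{constgen}
Let $r\ge0$ and let $f$ be a rate. We define pairs $K_m\subseteq L_m$ of finite simplicial sets for $m\ge1$, starting with $\partial\Delta[r]\subseteq\Delta[r]$. The pair $K_{m+1}\subseteq L_{m+1}$ is obtained by freely adjoining an $f(m)$-solution to each $m$-problem for $K_m\subseteq L_m$. Explicitly, with $k=f(m)$:
\begin{itemize}[leftmargin=*]
\item for each vertex $y$ of $L_m$, we glue a copy of $E_k$ to $L_m$ by identifying $1$ with $y$, and we add its vertex $0$ to $K_m$;
\item for each disc problem $(\alpha,\beta)$, we glue a copy of $T_kH[q]$ to $L_m$ by attaching the end $T_ki_0$ along $\beta'$, and we add the image of the other end $T_ki_1$ to $K_m$.
\end{itemize}
We define $j_{r,f}$ to be the inclusion $\bigcup_mK_m\subseteq\bigcup_mL_m$.
\end{const}

The functor $T_k$ preserves monomorphisms and pushouts, so in the second step a copy of $T_k\Delta[q]$ is attached to $K_m$ along $\alpha'$, with no further identifications. Therefore, to extend a morphism from $K_m\subseteq L_m$ to a map $w$ over the next stage is the same as to choose an $f(m)$-solution for the image of each $m$-problem.

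\begin{thm}\label{generators}
Let $D$ be a dominating set of rates. Then $\{j_{r,f}\mid r\ge0,\ f\in D\}$ is a generating set of trivial cofibrations for the Joyal model structure.
\end{thm}

The point of the following lemma is that the function $g$ is chosen before $f$.

\begin{lem}\label{solutionset}
For every morphism from $\partial\Delta[r]\to\Delta[r]$ to a categorical equivalence $w\colon X\to Y$ there is a function $g$ such that the morphism factors through $j_{r,f}$ for all rates $f\ge g$.
\end{lem}

\begin{proof}
We choose increasing sequences of finite $X_m\subseteq X$ and $Y_m\subseteq Y$ with $w(X_m)\subseteq Y_m$, together with numbers $g(m)$. Put $g(0)=0$, and let $X_1$ and $Y_1$ be the images of $\partial\Delta[r]$ and $\Delta[r]$. The map $X_m\to Y_m$ has finitely many $m$-problems. By Proposition~\ref{criterion}(3) we can choose $X_{m+1}$, $Y_{m+1}$ and $g(m)\ge m$ so that each of them has a $k$-solution in $X_{m+1}\to Y_{m+1}$ for every $k\ge g(m)$.

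Now let $f\ge g$. Any morphism from $K_m\subseteq L_m$ to $X_m\to Y_m$ then extends to a morphism from $K_{m+1}\subseteq L_{m+1}$ to $X_{m+1}\to Y_{m+1}$. The union of these extensions is the required factorization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generators}]
An $m$-problem for $j_{r,f}$ takes values in $K_{m'}\subseteq L_{m'}$ for some $m'\ge m$. It determines an $m'$-problem for this pair, and the solution adjoined to the latter also solves the original problem. So $j_{r,f}$ is a trivial cofibration by Proposition~\ref{criterion}. Since $D$ is dominating, Lemma~\ref{solutionset} verifies the hypothesis of Lemma~\ref{recognition}.
\end{proof}

\section{Obstructions in the Joyal model structure}\label{secobs}

In a trivial cofibration, every edge of the codomain can be rewritten, up to isomorphism, in terms of edges of the domain. The rewriting may pass through new edges, which have to be rewritten in turn. In this section we build trivial cofibrations for which this process never stops, and spreads at a prescribed rate.

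\subsection{The test maps}

Let $O$ be the nerve of the poset $\bN^{\mathrm{op}}$, which has an arrow $m\to m'$ when $m\ge m'$. Let $R\subseteq O$ be the ray formed by the edges $m+1\to m$.

\begin{const}
For a rate $f$, let $\lambda\colon R\times\Delta[1]\to O$ be the map with $\lambda(k,0)=f(k)$ and $\lambda(k,1)=k$. It is displayed by the following picture.
\[
\begin{tikzcd}
\cdots\ar[r]&f(2)\ar[r]\ar[d]\ar[dr]&f(1)\ar[r]\ar[d]\ar[dr]&f(0)\ar[d]\\
\cdots\ar[r]&2\ar[r]&1\ar[r]&0
\end{tikzcd}
\]
Using $\lambda$ and its restriction as attaching maps, we form the cones
\[
A_f=\bigl(\Delta[0]\star(R\times\{1\})\bigr)\amalg_{R\times\{1\}}O\quad\subseteq\quad B_f=\bigl(\Delta[0]\star(R\times\Delta[1])\bigr)\amalg_{R\times\Delta[1]}O.
\]
Let $v$ be the cone point. The non-degenerate edges of $B_f$ outside $O$ are the cone $x_k\colon v\to f(k)$ on $(k,0)$ and the cone $y_k\colon v\to k$ on $(k,1)$, for $k\in\bN$. We let $B_f^\circ\subseteq B_f$ consist of the simplices that have no $x_k$ among their edges. Note that $A_f\subseteq B_f^\circ$.
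\end{const}

\begin{prop}\label{testtrivial}
The inclusion $A_f\subseteq B_f$ is a categorical equivalence. Moreover, there is an inner anodyne map $B_f\to Q$ whose restriction to $A_f$ is inner anodyne.
\end{prop}

\begin{proof}
By definition \cite[Def.~2.1.4.5]{HTT}, the first claim says that $R\times\{1\}\to R\times\Delta[1]$ is a covariant equivalence over $O$. A map over the nerve $O$ of a category is a covariant equivalence if its pullback to each slice $O_{/m}$ is a weak homotopy equivalence \cite[Prop.~G]{HM15}. In our case $O_{/m}\subseteq O$ is spanned by the vertices $m'\ge m$, and the pullback is
\[R_{\ge m}\times\{1\}\longrightarrow(R_{\ge m}\times\Delta[1])\cup(R_{\ge k}\times\{0\}),\]
where $k\le m$ is least with $f(k)\ge m$. Both sides are weakly contractible.

The second claim is an instance of a result of Stevenson \cite{Ste18}, which is easy in this case. Choose an inner anodyne map $B_f\to Q$ to a quasi-category. Factor $A_f\to Q$ as an inner anodyne map $A_f\to Q'$ followed by an inner fibration $p$. The category $cQ\cong cB_f$ is gaunt, since $B_f$ has no directed cycle of non-degenerate edges. So $cp$ is an isofibration, and $p$ is a fibration by Joyal's characterization \cite[Cor.~2.4.6.5]{HTT}. As $p$ is a categorical equivalence, it is a trivial fibration. Hence $A_f\to Q$ is a retract of $A_f\to Q'$.
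\end{proof}

\begin{rmk}\label{notfibration}
The inclusion $B_f^\circ\subseteq B_f$ does not have the right lifting property against $A_f\subseteq B_f$, because the identity of $B_f$ does not take values in $B_f^\circ$. So it is not a fibration.
\end{rmk}

In $cB_f$ we have $x_k=y_{f(k)}$. The next lemma says that any proof of such an equation has to use all of the edges $x_k,x_{k+1},\dots,x_{f(k)}$.

\begin{lem}\label{spread}
Let $W\subseteq B_f$ contain $x_k$, and suppose that in $\cg W$ the class of $x_k$ is a composite of classes of edges of $W\cap B_f^\circ$. Then $W$ contains $x_i$ for all $k\le i\le f(k)$.
\end{lem}

\begin{proof}
Suppose that $x_i\notin W$ for some $k<i\le f(k)$. Let $\Gamma$ be the gaunt category with objects $0,1,2$ whose non-identity arrows are $\xi,\eta\colon0\to1$, one arrow $1\to2$, and one arrow $0\to2$.

We define a map $W\to\N\Gamma$. It sends $v$ to $0$, the vertices $m\ge i$ to $1$, and the vertices $m<i$ to $2$. This determines the image of every edge, except for the cone on a vertex $(l,\varepsilon)$ with $\lambda(l,\varepsilon)\ge i$. We send such an edge to $\xi$ if $l<i$, and to $\eta$ if $l\ge i$.

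We must check that each $2$-simplex of $W$ gives a commutative triangle. This could only fail for the cone on an edge $(i,\varepsilon)\to(i-1,\varepsilon')$ of $R\times\Delta[1]$ with $\lambda(i-1,\varepsilon')\ge i$. The inequality forces $\varepsilon'=0$, and hence $\varepsilon=0$. Such a $2$-simplex has $x_i$ as an edge, so it does not lie in $W$.

We obtain a functor $\cg W\to\Gamma$. It sends $x_k$ to $\xi$, because $k<i\le f(k)$. It sends no edge of $B_f^\circ$ to $\xi$, because $\lambda(l,1)=l$. Since the arrows other than $\xi$ are closed under composition, this contradicts the hypothesis.
\end{proof}

\subsection{The growth estimate}

\begin{const}\label{growthfunction}
Let $j\colon K\to L$ be a map of simplicial sets such that $\cg j$ is an isomorphism. Every arrow of $\cg K$ is a composite of classes of edges, since these composites form a gaunt subcategory through which the unit factors. Moreover, $\cg L$ is the filtered colimit, in categories, of the $\cg W$ for finite $W\subseteq L$. Hence for each edge $e$ of $L$ we can choose a finite $W(e)\subseteq L$ containing $e$, such that in $\cg W(e)$ the class of $e$ is a composite of classes of edges of $W(e)\cap j(K)$.

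Let $W_0(e)$ be generated by $e$. Let $W_{m+1}(e)$ be the union of $W_m(e)$ and of the $W(e')$ for all edges $e'$ of $W_m(e)$. These simplicial sets are finite. We let $g_e(m)$ be the number of edges of $W_{m+1}(e)$.
\end{const}

\begin{prop}\label{growth}
Let $j$ be as in Construction~\ref{growthfunction}, let $f$ be a rate, and let $\varphi\colon L\to B_f$ be a map that sends $j(K)$ into $B_f^\circ$. If $\varphi$ does not take values in $B_f^\circ$, then its image is not finite, and $f\le g_e$ for some edge $e$ of $L$.
\end{prop}

\begin{proof}
Choose an edge $e$ such that $\varphi(e)=x_k$ for some $k$, and write $f^m$ for the $m$-th iterate of $f$. We claim that $\varphi(W_m(e))$ contains $x_i$ for all $k\le i\le f^m(k)$. This is clear for $m=0$. If it holds for $m$, then some edge $e'$ of $W_m(e)$ is sent to $x_{f^m(k)}$. Lemma~\ref{spread}, applied to $\varphi(W(e'))$, gives the claim for $m+1$.

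Since $f^m(k)\ge k+m$, the image of $\varphi$ is not finite. Since $f$ is strictly increasing, we also get
\[g_e(m)\ge f^{m+1}(k)-k\ge f(k+m)-k\ge f(m).\qedhere\]
\end{proof}

\section{Generators in the other models}

Throughout this section, $\cM$ is one of the model categories (a)--(f) of Section~\ref{models}.

\subsection{The nerves}

The only homotopical input in Proposition~\ref{growth} is the functor $\cg$, which is determined by the nerves of gaunt categories. We record how these nerves appear in each model.

\begin{const}
We define a functor $F\colon\sset\to\cM$. In case (a) it is the identity. In case (b) it marks only the degenerate edges, and in case (c) it declares all $2$-simplices thin. In case (d) it marks the degenerate edges and all simplices of dimension at least $2$. In case (e) it is restriction along the left adjoint $\pi\colon\Theta_n\to\Delta$ of the inclusion. In case (f) it is this restriction, regarded as a discrete $\Theta_n$-space.

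In each case $F$ is fully faithful, preserves colimits and finite objects, and sends monomorphisms to cofibrations. It also has a left adjoint $G$. In cases (b) and (d), the functor $G$ collapses the marked edges of the underlying simplicial set. In case (c) it forgets the scaling, and in cases (e) and (f) it is $\pi_!$ and $\pi_!\pi_0$, respectively. Since $F$ preserves filtered colimits, $G$ preserves finite objects.
\end{const}

\begin{prop}\label{nerves}
The functor $F$ sends inner anodyne maps to trivial cofibrations, and $F\N$ sends every functor between gaunt categories to a fibration.
\end{prop}

\begin{proof}
For the first claim it is enough to consider an inner horn inclusion. In case (a) there is nothing to show, and in case (b) its image is marked anodyne. In cases (c) and (d), its image is a pushout of a scaled or complicial inner horn extension, followed if necessary by the map that makes the missing face thin. The latter is a trivial cofibration by \cite[Rmk~3.1.4]{Lur09} in case (c), and is a pushout of a thinness extension in case (d). In cases (e) and (f), the functor $F$ sends spine inclusions to Segal maps. The monomorphisms that $F$ sends to trivial cofibrations form a saturated class with the right cancellation property, and such a class contains the inner horn inclusions as soon as it contains the spine inclusions \cite[Lem.~3.5]{JT07}.

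We turn to the second claim. A functor between gaunt categories is a fibration in the canonical model structures on categories and on $2$-categories. In cases (a), (b) and (c), the functor $F\N$ agrees on gaunt categories with the ordinary, natural and scaled nerve, respectively. These are right Quillen, see \cite[Lem.~1.9, Prop.~8.2]{GHL22} and \cite[\S\S4--5]{MOR22}.

In case (d), fibrant objects and fibrations between them are detected by the horn, thinness, triviality and saturation extensions \cite[Thm~100]{Ver08}, \cite[Thm~1.25]{OR20}. A map into $F\N\cC$ is a simplicial map into $\N\cC$ that sends marked edges to identities. So for gaunt $\cC$ the object $F\N\cC$ has \emph{unique} lifts against all of these extensions; gauntness is what is needed for saturation. Hence any map between two such objects is a fibration.

In case (f), every map of discrete $\Theta_n$-spaces is an injective fibration. For gaunt $\cC$, the object $F\N\cC$ satisfies the Segal and completeness conditions, and an injective fibration between fibrant objects of the localization is a fibration. Case (e) follows by applying the right Quillen functor that takes $0$-simplices \cite[Thm~8.4]{Ara14}.
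\end{proof}

\subsection{The lower bound}\label{seclower}

\begin{proof}[Proof of Theorem~\ref{main}(2) and (3)]
We start with two observations.
\begin{itemize}[leftmargin=*]
\item If $j$ is a trivial cofibration of $\cM$, then $\cg Gj$ has the left lifting property against all functors between gaunt categories, by Proposition~\ref{nerves}. Hence it is an isomorphism, and Construction~\ref{growthfunction} applies to $Gj$.
\item By Propositions~\ref{testtrivial} and~\ref{nerves} and two-out-of-three, $FA_f\to FB_f$ is a trivial cofibration. As $F$ is fully faithful, Remark~\ref{notfibration} shows that $FB_f^\circ\to FB_f$ is not a fibration.
\end{itemize}

For (2), let $\cJ$ be a generating set. Apply Construction~\ref{growthfunction} once to each $Gj$ with $j\in\cJ$. Given a rate $f$, the map $FB_f^\circ\to FB_f$ fails to have the right lifting property against some $j\colon K\to L$ in $\cJ$. By adjunction, there is a map $GL\to B_f$ that sends the image of $GK$ into $B_f^\circ$ but does not take values in $B_f^\circ$. By Proposition~\ref{growth}, $GL$ is not finite, so neither is $L$, and $f\le g_e$ for some edge $e$ of $GL$.

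Thus the functions $g_e$ that arise from the non-finite codomains $L$ form a dominating set, and so there are at least $\dd$ of them. For such an $L$, the simplicial set $GL$ is a colimit of finite simplicial sets indexed by the finite subobjects of $L$. Hence it has no more edges than $L$ has cells, and (2) follows.

For (3), fix a rate $f$, and write $B_f$ as the union of an increasing sequence of finite simplicial subsets $U_m$. By Proposition~\ref{growth}, the inclusion $U_m\cap B_f^\circ\subseteq U_m$ has the right lifting property against $Gj$ for every trivial cofibration $j$. So the maps $F(U_m\cap B_f^\circ)\to FU_m$ are fibrations between finite objects. Their colimit is $FB_f^\circ\to FB_f$.
\end{proof}

\subsection{The upper bound}\label{secupper}

In Section~\ref{secgen}, one long and finely subdivided suspension could stand in for all shorter ones. In a general model this role is played by finite products. Let $\gamma\colon\cM\to\cM_\infty$ be the functor to the underlying $\infty$-category.

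\begin{lem}\label{compact}
The functor $\gamma$ preserves finite products and filtered colimits, and it sends finite objects to compact objects.
\end{lem}

\begin{proof}
Since $\cM$ is cartesian and all objects are cofibrant, finite products preserve weak equivalences, so they are homotopy products. Since the cofibrations are generated by maps between finite objects, trivial fibrations are closed under filtered colimits. Comparing a diagram with a projectively cofibrant replacement then shows that filtered colimits are homotopy colimits.

It remains to treat compactness. In cases (b) and (d), the model structure is simplicial, and tensoring with a simplicial set is the product with its maximal marking. So for finite $X$, the simplicial set $\Map(X,-)$ commutes with filtered colimits. As fibrant objects are closed under filtered colimits, $\gamma X$ is compact. In case (f), a finite object is a finite homotopy colimit of representables, so it is a compact presheaf of spaces. The Segal and completeness conditions can be expressed by finite homotopy limits \cite[\S\S10--11]{Rez10}. They are therefore stable under filtered colimits, and the localization preserves compact objects. Finally, the models (a), (c) and (e) have left Quillen equivalences, preserving finite objects, to (b), to (d) with $n=2$, and to (f), respectively. See \cite[Thm~3.1.5.1]{HTT}, \cite[Thm~7.9]{GHL22} and \cite[Thm~8.4]{Ara14}.
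\end{proof}

We call a map of $\cM$ \emph{finite} if its domain and codomain are finite. We call a morphism $u\to v$ between maps \emph{null} if the corresponding square in $\cM_\infty$ has a diagonal filler. Equivalently, $\gamma u\to\gamma v$ factors, in the $\infty$-category of arrows of $\cM_\infty$, through an arrow that is invertible. Any morphism to a weak equivalence is null, and so is any composite in which one factor is null.

\begin{lem}\label{null}
Null morphisms have the following properties.
\begin{enumerate}[leftmargin=*]
\item If $u\to v_1,\dots,u\to v_l$ are null, then so is $u\to v_1\times\dots\times v_l$.
\item If $u$ is finite, every null morphism $u\to v$ factors through a null morphism $u\to v'$ with $v'$ finite.
\item The colimit of a sequence of null morphisms is a weak equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma~\ref{compact} throughout. Part (1) holds because $\gamma$ preserves finite products.

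For (2), write $u\colon A\to B$ and $v\colon X\to Y$. The space of fillers is a fiber of the map
\[\Map(B,X)\to\Map(A,X)\times_{\Map(A,Y)}\Map(B,Y)\]
between mapping spaces of $\cM_\infty$. Express $v$ as a filtered colimit of finite maps $v'$ under $u$. By compactness, the space of fillers of $u\to v$ is the colimit of the spaces of fillers of the $u\to v'$. So one of these is non-empty.

For (3), we insert in $\cM_\infty$ an invertible arrow between any two consecutive terms of the sequence. This exhibits the colimit as a colimit of invertible arrows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
For each finite map $u$, we choose a list $u\to u\langle t\rangle$, for $t\in\bN$, of all null morphisms from $u$ to finite maps, up to isomorphism. Fix a finite generating cofibration $i\colon A\to B$. For a finite sequence $s=(s_0,\dots,s_{m-1})$ we set $i_s=i\langle s_0\rangle\cdots\langle s_{m-1}\rangle$. For a function $s\colon\bN\to\bN$ we let $i_s$ be the colimit over the initial segments of $s$. By repeated use of Lemma~\ref{null}(2), every morphism from $i$ to a weak equivalence factors through $i_s$ for some function $s$.

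Let $f$ be a rate. Let $p_m$ be the product of the finitely many $i_s$ with $s$ of length $m$ and bounded by $f$, so that $p_0=i$. There is a morphism $p_m\to p_{m+1}$ whose component at $s$ is the composite $p_m\to i_{(s_0,\dots,s_{m-1})}\to i_s$. It is null by Lemma~\ref{null}(1). So the colimit $p_{i,f}\colon K\to L$ is a weak equivalence between countable objects, by Lemma~\ref{null}(3). For every function $s\le f$, the projections give a morphism $p_{i,f}\to i_s$ under $i$.

Use the small object argument to factor $K\amalg_AB\to L$ as a cofibration $K\amalg_AB\to L'$, with $L'$ countable, followed by a trivial fibration. Then $K\to L'$ is a trivial cofibration through which $i\to p_{i,f}$ factors. Now let $i$ range over a countable set of finite generating cofibrations, and let $f$ range over a dominating set of rates of cardinality $\dd$. The resulting trivial cofibrations form a generating set by Lemma~\ref{recognition}.
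\end{proof}

\appendix

\section{The recognition lemma}

The following is the argument behind Smith's recognition theorem, compare \cite[\S1]{Bek00}.

\begin{lem}\label{recognition}
Let $\cM$ be a combinatorial model category with generating cofibrations $\mathcal I$, and let $\cJ$ be a set of trivial cofibrations. If every morphism from a member of $\mathcal I$ to a weak equivalence factors through a member of $\cJ$, then $\cJ$ is generating.
\end{lem}

\begin{proof}
By the hypothesis, a weak equivalence with the right lifting property against $\cJ$ has it against $\mathcal I$, and so is a trivial fibration. Factor a trivial cofibration $u$ as a relative $\cJ$-cell complex $u'$ followed by a map $p$ with the right lifting property against $\cJ$. By two-out-of-three $p$ is a weak equivalence, hence a trivial fibration. So $u$ is a retract of $u'$, and every map with the right lifting property against $\cJ$ has it against $u$.
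\end{proof}

\section{Complements on path spaces}\label{apppaths}

This appendix shows that $PX(a,b)$ computes the mapping spaces of a fibrant replacement of $X$. A different model with this property is given by the necklaces of Dugger--Spivak \cite{DS11}.

Fix a vertex $a$ of $X$. Let $V^k\subseteq X^{I[k]}$ be the simplicial set of paths starting at $a$, and let $V$ be the colimit of the $V^k$ along padding. Evaluation at the end point gives maps $V^k\to X$ and $V\to X$. For $Z\to X$ we write $V^k_Z$ and $V_Z$ for their pullbacks to $Z$. Thus $V_{\{b\}}=PX(a,b)$.

\begin{lem}\label{leftanodyne}
The inclusion $\{a\}=V^0\to V$ is left anodyne.
\end{lem}

\begin{proof}
Consider the map $I[k+1]\times\Delta[1]\to I[k+1]$ given by $(t,0)\mapsto\min(t,k)$ and $(t,1)\mapsto t$. It induces a homotopy from a retraction of $V^{k+1}$ onto $V^k$ to the identity, and this homotopy is constant on $V^k$. So $V^k\to V^{k+1}$ is a retract of the left anodyne map
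\[(V^{k+1}\times\{0\})\cup(V^k\times\Delta[1])\to V^{k+1}\times\Delta[1].\qedhere\]
\end{proof}

\begin{lem}\label{rightanodyne}
If $Z\to Z'$ is a right anodyne map over $X$, then $V_Z\to V_{Z'}$ is a weak homotopy equivalence.
\end{lem}

\begin{proof}
We first treat the inclusion $\{q\}\to\Delta[q]$, for a simplex $\sigma\colon\Delta[q]\to X$. A $p$-simplex of $V^k_{\Delta[q]}$ consists of a map $\rho\colon\Delta[p]\times I[k]\to X$ and a map $\alpha\colon[p]\to[q]$, such that $\rho$ starts at $a$ and ends at $\sigma\alpha$. Given $\varepsilon\colon[p]\to[1]$, put $\alpha_\varepsilon(t)=\alpha(t)$ if $\varepsilon(t)=0$, and $\alpha_\varepsilon(t)=q$ otherwise. The inequality $\alpha\le\alpha_\varepsilon$ defines a map $\Delta[p]\times\Delta[1]\to\Delta[q]$, and we append its composite with $\sigma$ to $\rho$. Together with $\alpha_\varepsilon$, this is a $p$-simplex of $V^{k+1}_{\Delta[q]}$. We have defined a homotopy
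\[V^k_{\Delta[q]}\times\Delta[1]\to V^{k+1}_{\Delta[q]}\]
from the inclusion to a map with values in $V^{k+1}_{\{q\}}$, and it is constant on $V^k_{\{q\}}$. Every disc in the realization of $V_{\Delta[q]}$ lies in some finite stage. If its boundary lies in $V_{\{q\}}$, it can therefore be compressed into $V_{\{q\}}$ relative to its boundary. So $V_{\{q\}}\to V_{\Delta[q]}$ is a weak homotopy equivalence.

Next, for a proper subset $T\subsetneq[q]$ containing $0$, let $\Lambda_T$ be the union of the faces $d_t\Delta[q]$ with $t\in T$. We show that $V_{\Lambda_T}\to V_{\Delta[q]}$ is a weak homotopy equivalence, by induction on $q$ and on the size of $T$. For $T=\{0\}$ this follows from the first paragraph and two-out-of-three. Otherwise, write $T=T'\amalg\{t\}$ with $t\neq0$. Then $\Lambda_{T'}\to\Lambda_T$ is a pushout of $\Lambda_{T'}\cap d_t\Delta[q]\to d_t\Delta[q]$, which is an inclusion of the same kind in dimension $q-1$. The functor $Z\mapsto V_Z$ preserves colimits and monomorphisms, so we conclude by induction and two-out-of-three.

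The horns $\Lambda^i[q]$ with $0<i\le q$ are of the form $\L{}ambda_T$. The lemma follows by taking pushouts, transfinite composites and retracts.
\end{proof}

We also need two standard facts.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The pullback of a left anodyne map along a right fibration is left anodyne. This is the dual of \cite[Prop.~4.1.2.15]{HTT}.
\item Let $X\to X'$ be a categorical equivalence to a quasi-category, and let $b$ be a vertex of $X$. Then the map $\{b\}\to X\times_{X'}X'_{/b}$ is right anodyne. Indeed, base change along $X\to X'$ is a Quillen equivalence of contravariant model structures \cite[Rmk~2.1.4.11]{HTT}, and this map is its derived unit at $\{b\}$. It is thus a contravariant trivial cofibration with fibrant codomain, and such maps are right anodyne \cite[Props~4.1.2.5, 4.1.1.3]{HTT}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{fundamental}]
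Choose inner anodyne maps $X\to X'$ and $Y\to Y'$ to quasi-categories, and an extension $w'\colon X'\to Y'$ of $w$. These inner anodyne maps are bijective on vertices and are inverted by $c$.

For vertices $a,b$ of $X$, consider the right fibration $Z=X\times_{X'}X'_{/b}\to X$ and the zigzag
\[PX(a,b)=V\times_X\{b\}\longrightarrow V\times_XZ\longleftarrow\{a\}\times_XZ=\{a\}\times_{X'}X'_{/b}.\]
The first map is a weak homotopy equivalence by (ii) and Lemma~\ref{rightanodyne}. The second is one by (i) and Lemma~\ref{leftanodyne}. The right-hand side is the mapping space of $X'$ from $a$ to $b$, and $(w,w')$ induces a map from this zigzag to the corresponding one for $Y$.

The two conditions of the proposition therefore say that $w'$ is essentially surjective and fully faithful. This holds exactly when $w'$ is a categorical equivalence \cite[Thm~3.9.7]{Cis19}, that is, exactly when $w$ is.
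\end{proof}

\begin{thebibliography}{MOR22}

\bibitem[Ara14]{Ara14} D.~Ara, \emph{Higher quasi-categories vs higher Rezk spaces}, J. K-Theory \textbf{14} (2014), 701--749.

\bibitem[BC99]{BC99} A.~J. Berrick and C.~Casacuberta, \emph{A universal space for plus-constructions}, Topology \textbf{38} (1999), 467--477.

\bibitem[Bek00]{Bek00} T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 447--475.

\bibitem[Bla10]{Bla10} A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem[Bou20]{Bou20} J.~Bourke, \emph{Equipping weak equivalences with algebraic structure}, Math. Z. \textbf{294} (2020), 995--1019.

\bibitem[Cam20]{Cam20} A.~Campbell, \emph{A counterexample in quasi-category theory}, Proc. Amer. Math. Soc. \textbf{148} (2020), 37--40.

\bibitem[Cis19]{Cis19} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

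\bibitem[DI04]{DI04} D.~Dugger and D.~C. Isaksen, \emph{Weak equivalences of simplicial presheaves}, Contemp. Math. \textbf{346}, Amer. Math. Soc., 2004, 97--113.

\bibitem[DS11]{DS11} D.~Dugger and D.~I. Spivak, \emph{Rigidification of quasi-categories}, Algebr. Geom. Topol. \textbf{11} (2011), 225--261.

\bibitem[GHL22]{GHL22} A.~Gagna, Y.~Harpaz and E.~Lanari, \emph{On the equivalence of all models for $(\infty,2)$-categories}, J. London Math. Soc. \textbf{106} (2022).

\bibitem[GJ99]{GJ99} P.~G. Goerss and J.~F. Jardine, \emph{Simplicial homotopy theory}, Birkh\"auser, 1999.

\bibitem[HM15]{HM15} G.~Heuts and I.~Moerdijk, \emph{Left fibrations and homotopy colimits}, Math. Z. \textbf{279} (2015), 723--744.

\bibitem[Joy08]{Joy08} A.~Joyal, \emph{The theory of quasi-categories and its applications}, Quaderns \textbf{45}, CRM Barcelona, 2008.

\bibitem[JT07]{JT07} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. \textbf{431}, Amer. Math. Soc., 2007, 277--326.

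\bibitem[Lur09a]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[Lur09b]{Lur09} J.~Lurie, \emph{$(\infty,2)$-categories and the Goodwillie calculus I}, arXiv:0905.0462, 2009.

\bibitem[Mae20]{Mae20} Y.~Maehara, \emph{Inner horns for $2$-quasi-categories}, Adv. Math. \textbf{363} (2020).

\bibitem[MOR22]{MOR22} L.~Moser, V.~Ozornova and M.~Rovelli, \emph{Model independence of $(\infty,2)$-categorical nerves}, arXiv preprint, 2022.

\bibitem[OR20]{OR20} V.~Ozornova and M.~Rovelli, \emph{Model structures for $(\infty,n)$-categories on (pre)stratified simplicial sets and prestratified simplicial spaces}, Algebr. Geom. Topol. \textbf{20} (2020), 1543--1600.

\bibitem[Rez01]{Rez01} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

\bibitem[Rez10]{Rez10} C.~Rezk, \emph{A Cartesian presentation of weak $n$-categories}, Geom. Topol. \textbf{14} (2010), 521--571.

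\bibitem[Ste18]{Ste18} D.~Stevenson, \emph{Stability for inner fibrations revisited}, Theory Appl. Categ. \textbf{33} (2018), 523--536.

\bibitem[Ver08]{Ver08} D.~Verity, \emph{Weak complicial sets I. Basic homotopy theory}, Adv. Math. \textbf{219} (2008), 1081--1149.

\end{thebibliography}

\end{document}
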